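\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{rem}[theorem]{\bf Remark}

\newcommand{\gt}{\widetilde{\mathfrak g}}
\newcommand{\HH}{\mathbb H}
\newcommand{\hyp}{\mathsf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\preccurlyeq}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Parabolic orbits and their closures]{Parabolic orbits and their closures\\ for 3-graded Lie algebras over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

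\begin{abstract}
Let $F$ be a finite extension of $\mathbb Q_p$, where $p=2$ is allowed. Let $\gt=V^-\oplus\mathfrak g\oplus V^+$ be a 3-graded reductive Lie algebra over $F$ with $V^+$ absolutely irreducible, and let $G$ be the centralizer of the grading in the adjoint group. For every parabolic subgroup $Q$ of $G$ we classify all the $Q$-orbits in $V^+$, and we determine their closures in the $p$-adic topology. No regularity condition is needed. For regular algebras and odd $p$, Harinck and Rubenthaler had classified the orbits of $G$ and the open orbits of a minimal $\sigma$-split parabolic subgroup. The main step is a Bruhat order for hermitian matrices over a local field, in which the usual rank inequalities are supplemented by one condition in the Witt group for each member of the flag.
\end{abstract}

\maketitle

\noindent AMS classification: 22E46, 11S90, 11E08, 14M27.

\setcounter{tocdepth}{1}
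\tableofcontents

\section*{Introduction}

Our aim is to describe how the prehomogeneous vector spaces of commutative parabolic type over a $p$-adic field decompose under an arbitrary parabolic subgroup, and which orbits lie in the boundary of a given one.

Let $F$ be a finite extension of $\mathbb Q_p$ and let
$$\gt=V^-\oplus\mathfrak g\oplus V^+$$
be a reductive Lie algebra over $F$, graded by an element $H_0$, such that $V^+$ is an absolutely irreducible $\mathfrak g$-module. Let $G$ be the centralizer of $H_0$ in the group of $F$-points of the adjoint group of $\gt$.

Harinck and Rubenthaler (\cite{HR1}, see also \cite{HR2}) studied this situation under two further assumptions: $p$ is odd, and $\gt$ is \emph{regular}, that is, $H_0$ is the neutral element of an $\mathfrak{sl}_2$-triple. They classified the $G$-orbits in $V^+$. The open ones are symmetric spaces with a common minimal $\sigma$-split parabolic subgroup $P$, and they also found the open $P$-orbits.

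We remove both assumptions. Our main result, Theorem \ref{main}, gives \emph{all} the orbits of \emph{every} parabolic subgroup of $G$, together with their \emph{closure relations} in the $p$-adic topology. These relations are not those of the Zariski topology. A geometric orbit may split into rational orbits with different boundaries, and its Zariski closure may contain rational points which are in the closure of none of them (Example \ref{ex}).

In section \ref{s1} the graded algebras are divided into four families. The principal one consists of spaces of hermitian or skew-hermitian matrices, and section \ref{s2} treats it over any local field of characteristic $\neq2$. For the triangular group, acting by congruence, the answer is the following (Theorem \ref{herm}). A matrix $Y$ is in the closure of the orbit of $X$ if and only if
\begin{itemize}
\item[--] the rank of each upper left corner of $Y$ is at most the rank of the same corner of $X$, and
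\item[--] the nondegenerate part of each square upper left corner of $Y$ is isometric to a subform of the same corner of $X$.
\end{itemize}
The key tool is Lemma \ref{refine}, which says that these inequalities, once they hold along a partial flag, can be made to hold along a complete one. Section \ref{s3} finishes the proof of the main theorem. In section \ref{s4} we count orbits, describe the closures of the open $P$-orbits, and determine when the $p$-adic and the Zariski closures always agree.

Over an algebraically closed field the corresponding problem is solved. The Borel orbits were parametrized by Panyushev \cite{Pa}, and their closure order was found by Gandini and Maffei \cite{GM}. For complex symmetric matrices see also Bagno and Cherniavsky \cite{BC}. For the split simply laced algebras we use \cite{Pa}, \cite{GM} and a normality theorem of Achinger and Perrin \cite{AP}; in that family our contribution is only the passage to $F$.

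Over $\mathbb R$, closure relations in symmetric spaces can be reduced to complex ones by Matsuki duality \cite{Ma}. For invertible complex hermitian matrices, Theorem \ref{herm} corresponds in this way to Wyser's description of the Bruhat order on clans \cite{Wy}. Real orbits of a closely related kind are parametrized in \cite{NT}. Our proof uses no duality. Its induction through parabolic subgroups of semisimple rank one is borrowed from Richardson and Springer \cite{RS} and from \cite{Ma}; the new ingredient is Lemma \ref{refine}.

Over general fields, Helminck and Wang \cite{HW} gave an abstract parametrization of the orbits of a minimal parabolic subgroup in a symmetric space, and Szechtman \cite{Sz} studied equivalence and congruence of matrices under parabolic subgroups. The study of rational $G$-orbits in graded algebras goes back to Muller \cite{Mu}. The normal forms used below are elementary, and the numbers of $G$-orbits for $p=2$ follow directly from the classical theory of forms. The main point of this paper is the $p$-adic closure order, for which we know of no earlier description, even for symmetric matrices.

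\section{3-graded Lie algebras}\label{s1}

\subsection{Notation}

Except in section \ref{s2}, $F$ is a finite extension of $\mathbb Q_p$. We set $N=|F^*/F^{*2}|$, so that $N=4$ if $p$ is odd and $N=2^{[F:\mathbb Q_2]+2}$ if $p=2$. The letter $E$ denotes a quadratic extension of $F$, ramified or not, and $\HH$ is the quaternion division algebra over $F$. Both carry their canonical conjugation. We write $\cl(A)$ for the closure of a set $A$ in the topology defined by the absolute value of $F$.

As in \cite{HR1}, a \emph{graded Lie algebra} is a reductive Lie algebra $\gt$ over $F$ with an element $H_0$ such that:
\begin{itemize}
\item[$(\mathbf H_1)$] $\gt$ is the sum of the eigenspaces $V^-$, $\mathfrak g$, $V^+\ne\{0\}$ of $\ad H_0$ for the eigenvalues $-2$, $0$, $2$;
\item[$(\mathbf H_2)$] the $\mathfrak g$-module $V^+$ is absolutely irreducible.
\end{itemize}
Bold letters denote algebraic groups, and ordinary letters their groups of $F$-points. Let $\widetilde{\mathbf G}$ be the adjoint group of $\gt$ and $\mathbf G$ the centralizer of $H_0$. Then $G=\mathbf G(F)$ is the group used in \cite{HR1}. A \emph{parabolic subgroup} of $G$ is the group $Q$ of $F$-points of a parabolic $F$-subgroup $\mathbf Q$ of $\mathbf G$. The case $Q=G$ is included.

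By $(\mathbf H_2)$, exactly one simple ideal of $\gt\otimes\overline F$ is not contained in $\mathfrak g\otimes\overline F$. It is therefore defined over $F$, and the other ideals act trivially on $V^+$. So we may and do suppose that $\gt$ is absolutely simple.

We shall use the following standard consequence of the implicit function theorem.
\begin{itemize}
\item[$(*)$] If $\mathbf Z$ is an absolutely irreducible $F$-variety and $\mathbf Z'$ is a nonempty Zariski open subset, then every smooth $F$-point of $\mathbf Z$ is a limit of $F$-points of $\mathbf Z'$.
\end{itemize}

\subsection{The four families}

\begin{prop}\label{list}
Every pair $(G,V^+)$ belongs to at least one of the following families.
\begin{itemize}
\item[(H)] $V^+=\{X\in M_n(D)\mid X^*=\eps X\}$, where $X^*={}^t\overline X$ and $(D,\eps)$ is $(F,1)$, $(E,1)$, $(\HH,1)$ or $(\HH,-1)$. The group $G$ consists of the maps $X\mapsto\mu\,g^*Xg$, with $g\in GL_n(D)$ and $\mu\in F^*$.
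\item[(M)] $V^+=M_{a,b}(D)$ for a central division algebra $D$ over $F$. The group $G$ consists of the maps $X\mapsto gXg'$, with $g\in GL_a(D)$ and $g'\in GL_b(D)$.
\item[(O)] $\dim V^+\geq3$ and $G$ is the group of similitudes (proper ones, if the dimension is even) of a nondegenerate quadratic form $q$ on $V^+$ which is not hyperbolic.
\item[(S)] $\gt$ is split and simply laced.
\end{itemize}
\end{prop}

\begin{proof}
The grading corresponds to a simple root $\alpha_0$ with coefficient $1$ in the highest root. As the grading is defined over $F$, this root is a distinguished vertex of the Tits index, fixed by the Galois group. We go through the tables of \cite{Ti}, which hold for every $p$, using Bourbaki's numbering. Recall that over $F$ a division algebra with an involution of the first kind is $F$ or $\HH$, and one with an involution of the second kind is commutative \cite[Ch.~10]{Sc}.

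Inner type $A$ gives (M). In outer type $A$, the root $\alpha_0$ is the middle vertex, so $\gt$ is attached to a hyperbolic hermitian form over $E$. This gives (H) with $(E,1)$.

In types $B$ and $D$ with $\alpha_0=\alpha_1$, the algebra $\gt$ is the orthogonal algebra of the sum of a form $q$ and a hyperbolic plane. This gives (O) or (S). It covers type $D_4$, where the existence of a fixed end vertex excludes triality.

In type $C$, and in type $D$ with $\alpha_0$ a spin vertex, $\gt$ is attached to a hyperbolic form over $F$ or $\HH$. We get (H) with $(F,1)$ or $(\HH,-1)$ in type $C$, and (S) or (H) with $(\HH,1)$ in type $D$.

The non-split $p$-adic forms of $E_6$ and $E_7$ have no suitable vertex.

For a classical algebra, $\widetilde{\mathbf G}(F)$ is the quotient by the scalars of a general linear group, or of the group of similitudes of the form (proper ones in type $D$); see \cite[\S23, \S26]{KMRT}. The elements commuting with $H_0$ are block diagonal. In case (H) they are the matrices $\diag(g^*,\mu^{-1}g^{-1})$. In case (O) they are, up to scalars, the matrices $\diag(\mu(g),g,1)$, where $g$ is a similitude of $q$ with ratio $\mu(g)$, proper in even dimension. This gives the stated actions.
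\end{proof}

For a regular algebra, the subgroup $P$ of \cite[\S4.2]{HR1} is a minimal parabolic subgroup in cases (H) and (M). In case (O) it is the stabilizer of an isotropic line, or $G$ if $q$ is anisotropic. We keep the notation $P$ for these groups when $p=2$.

\subsection{The main theorem}\label{ssmain}

We first list the parabolic subgroups, up to conjugacy, and the invariants of their orbits. For a matrix $X$, let $r_{ij}(X)$ be the rank of its upper left $i\times j$ corner, and let $X_i$ be its upper left $i\times i$ corner. An \emph{index set of size $n$} is a subset $I$ of $\{0,\dots,n\}$ containing $0$ and $n$. We identify $D^i$ with the span of the first $i$ vectors of the basis $e_1,\dots,e_n$ of the right vector space $D^n$, and we set
$$Q_I=\{g\in GL_n(D)\mid gD^i=D^i\text{ for all }i\in I\}.$$

In case (H), $Q$ is defined by the condition $g\in Q_I$. For an $\eps$-hermitian form $\varphi$, let $\varphi^\circ$ be the nondegenerate form induced on the quotient by the radical. We write $\varphi\sub\psi$ if $\varphi^\circ$ is isometric to the restriction of $\psi$ to some subspace.

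In case (M), $Q$ is given by index sets $I$ and $J$ of sizes $a$ and $b$. The matrix $g$ is block lower triangular of type $I$, and $g'\in Q_J$.

In case (O), $Q$ is the stabilizer of a flag $0=U_0\subsetneq\dots\subsetneq U_t$ of totally isotropic subspaces. We put $U_{2t+1-i}=U_i^\perp$ for $0\le i\le t$, and we let $h(X)$ be the least $i$ such that $X\in U_i$. Let $\Lambda=\{\mu\in F^*\mid\mu q\simeq q\}$. If $e$ is the dimension of the anisotropic part of $q$, then $\Lambda=F^{*2}$ for $e=1,3$, $\Lambda$ is the norm group of the discriminant field of $q$ for $e=2$, and $\Lambda=F^*$ for $e=4$.

In case (S), fix a split maximal torus $\mathbf T$ and a Borel subgroup $\mathbf B\supset\mathbf T$ of $\mathbf G$, and take $Q\supset B$. Let $W$ be the Weyl group of $\mathbf G$, $w_0$ its longest element, and $W_Q\subset W$ the Weyl group of $Q$. Let $\Psi$ be the set of roots of $V^+$, with root vectors $e_\beta\in V^+$. If $S\subset\Psi$ is an \emph{orthogonal subset}, that is a set of pairwise orthogonal roots, we put
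$$e_S=\sum_{\beta\in S}e_\beta,\qquad\sigma_S=\prod_{\beta\in S}s_\beta .$$
The Weyl group of $\gt$ carries the Bruhat order $\leq$ defined by the Borel subgroup $\mathbf B\exp V^+$.

\begin{theorem}\label{main}
Let $\gt$ be a graded Lie algebra over any finite extension of $\mathbb Q_p$. Let $Q$ be a parabolic subgroup of $G$, and let $X,Y\in V^+$.

\smallskip
{\rm (H)} $Y\in QX$ if and only if there is $\mu\in F^*$ such that
$$r_{ij}(Y)=r_{ij}(X)\quad\text{and}\quad Y_i^\circ\simeq\mu X_i^\circ\qquad(i,j\in I).$$
Moreover $Y\in\cl(QX)$ if and only if there is $\mu\in F^*$ such that
$$r_{ij}(Y)\leq r_{ij}(X)\quad\text{and}\quad Y_i\sub\mu X_i\qquad(i,j\in I).$$

{\rm (M)} $Y\in QX$ if and only if $r_{ij}(Y)=r_{ij}(X)$ on $I\times J$. Moreover $Y\in\cl(QX)$ if and only if $r_{ij}(Y)\leq r_{ij}(X)$ on $I\times J$.

\smallskip
{\rm (O)} $Y\in QX$ if and only if $h(Y)=h(X)$ and $q(Y)\in\Lambda q(X)$. Moreover $Y\in\cl(QX)$ if and only if $h(Y)\leq h(X)$ and $q(Y)\in\Lambda q(X)\cup\{0\}$.

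\smallskip
{\rm (S)} The map $S\mapsto Qe_S$ induces a bijection from the $W_Q$-classes of orthogonal subsets of $\Psi$ onto the $Q$-orbits in $V^+$. Moreover $e_R\in\cl(Qe_S)$ if and only if $\sigma_{w_0R}\leq\sigma_{w_0wS}$ for some $w\in W_Q$.
\end{theorem}

The values taken by the invariants are given in Corollary \ref{param} and in sections \ref{ssM} and \ref{ssO}.

\section{Hermitian matrices over a local field}\label{s2}

In this section $F$ is any local field of characteristic $\neq2$, archimedean or not. Let $D$ be a finite dimensional division algebra over $F$ with an $F$-linear involution, and let $\eps=\pm1$. We exclude alternating forms by assuming that some $d\in D^*$ satisfies $d=\eps\bar d$.

A matrix $X=\eps X^*$ is identified with the form $X(x,y)=x^*Xy$ on $D^n$. The group $GL_n(D)$ acts on the right by $X^g=g^*Xg$, and $X^{Q_I}$ denotes the orbit of $X$ under $Q_I$. We write $B$ for the upper triangular group and $\hyp$ for the hyperbolic plane. Witt's cancellation and decomposition theorems hold for these forms \cite[Ch.~7]{Sc}.

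\subsection{Subforms}

The relation $\varphi\sub\psi$ means that $\psi^\circ\simeq\varphi^\circ\perp\chi$ for some form $\chi$. It is transitive. It implies $\rk\varphi\le\rk\psi$, with equality only if $\varphi^\circ\simeq\psi^\circ$. By Witt's theorems it is a condition in the Witt group:
\begin{equation}\label{witt}
\varphi\sub\psi\iff\dim\,(\psi^\circ\perp-\varphi^\circ)_{\rm an}\leq\rk\psi-\rk\varphi ,
\end{equation}
where the subscript denotes the anisotropic part.

\begin{lemma}\label{basic}
{\rm (1)} For a fixed $\varphi$, the condition $\varphi\sub X$ is open in $X$.

{\rm (2)} A space which contains a hyperbolic plane is spanned by its isotropic vectors.
\end{lemma}

\begin{proof}
(1) Let $A$ be an invertible $\eps$-hermitian matrix. The differential of $g\mapsto g^*Ag$ at the identity sends $\frac12A^{-1}Z$ to $Z$, for every $\eps$-hermitian $Z$. Hence the isometry class of $A$ is open. Apply this to the restriction of $X$ to a subspace on which it is isometric to $\varphi^\circ$.

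(2) Let $u,u'$ be isotropic with $X(u,u')=1$. If $v$ is orthogonal to both, then the vector $v+u-\frac12u'X(v,v)$ is isotropic.
\end{proof}

\begin{definition}
Let $I$ be an index set of size $n$. We write $Y\leq_IX$ if $r_{ij}(Y)\leq r_{ij}(X)$ and $Y_i\sub X_i$ for all $i,j\in I$. If $I=\{0,\dots,n\}$ we write $Y\leq X$. We also set $\rho(X)=\sum_{1\le i,j\le n}r_{ij}(X)$.
\end{definition}

The integer $r_{ij}(X)=r_{ji}(X)$ is the rank of the pairing $X$ on $D^i\times D^j$, and $X_i$ is the restriction of $X$ to $D^i$. So the relation $Y\leq_IX$ depends only on the $Q_I$-orbits of $X$ and $Y$. The semicontinuity of the rank and Lemma \ref{basic} (1) give
\begin{equation}\label{nec}
Y\in\cl(X^{Q_I})\Longrightarrow Y\leq_IX .
\end{equation}

\subsection{Reduction to monomial matrices}

We call an $\eps$-hermitian matrix $X$ \emph{monomial} if each row has at most one non zero entry, and the non zero entries above the diagonal are equal to $1$. Let $w(i)$ be the column of the non zero entry of row $i$, with $w(i)=\infty$ if the row is zero. Then $w$ is an involution of the set on which it is finite. The \emph{label} of a fixed point $i$ of $w$ is the isometry class of the rank one form $\langle X(e_i,e_i)\rangle$. We have
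\begin{equation}\label{step}
X_{i+1}^\circ\simeq X_i^\circ\perp\chi,\qquad
\chi=\begin{cases}0&\text{if }w(i+1)>i+1,\\
\text{the label of }i+1&\text{if }w(i+1)=i+1,\\
\hyp&\text{if }w(i+1)\le i.\end{cases}
\end{equation}
In the last case $r_{i,i+1}(X)=r_{ii}(X)+1$.

\begin{prop}\label{mono}
{\rm (1)} Every $B$-orbit contains a monomial matrix. The orbit determines $w$ and the labels, and is determined by them.

{\rm (2)} The $B$-orbit of $X$ is determined by the $r_{ij}(X)$ and the isometry classes of the $X_i^\circ$.

{\rm (3)} If $Y\leq X$ and $Y\notin X^B$, then $\rho(Y)<\rho(X)$.
\end{prop}

\begin{proof}
We use the Gram--Schmidt process. If $e_1$ is in the radical, we split it off. Otherwise let $j$ be minimal with $X(e_1,e_j)\neq0$. If $j=1$, we make the other basis vectors orthogonal to $e_1$ by adding multiples of $e_1$.

If $j>1$, we rescale $e_j$ and add a multiple of $e_1$ to it, so that $X(e_1,e_j)=1$ and $X(e_j,e_j)=0$. Then we make each $e_k$, $k\neq1,j$, orthogonal to $e_1$ and $e_j$ by adding a combination of these two vectors. For $k<j$ this combination does not involve $e_j$, because $X(e_1,e_k)=0$. All these changes are triangular, and induction on $n$ gives a monomial matrix.

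For a monomial matrix, $r_{ij}$ is the number of non zero entries in the $i\times j$ corner. So the ranks determine $w$. By \eqref{step} and Witt cancellation, the classes of the $X_i^\circ$ then determine the labels. Two monomial matrices with the same $w$ and the same labels are congruent under a diagonal matrix. This proves (1) and (2).

If $Y\leq X$ and $\rho(Y)\geq\rho(X)$, all the ranks agree. Then $Y_i^\circ\simeq X_i^\circ$ for all $i$, and (3) follows from (2).
\end{proof}

\subsection{Refinement of a flag}

\begin{lemma}\label{refine}
If $Y\leq_IX$, there exists $g\in Q_I$ such that $Y\leq X^g$.
\end{lemma}

\begin{proof}
Let $i<j$ be consecutive elements of $I$ with $j\geq i+2$, and put $I'=I\cup\{i+1\}$. By induction it is enough to find $g\in Q_I$ such that $Y\leq_{I'}X^g$.

For $x\in D^j$ put $L_x=D^i+xD$. If $x\notin D^i$, then $L_x=gD^{i+1}$ for some $g\in Q_I$. So we need a vector $x\in D^j\setminus D^i$ such that:
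\begin{itemize}
\item[(a)] for all $k\in I$, the rank of $X$ on $L_x\times D^k$ is at least $r_{i+1,k}(Y)$;
\item[(b)] $Y_{i+1}\sub X|_{L_x}$.
\end{itemize}
The rank inequality at $(i+1,i+1)$ is a consequence of (b).

\smallskip
$\bullet$ \emph{Condition {\rm (a)} holds on a dense subset of $D^j$.} We have
$$r_{i+1,k}(Y)\leq\min\bigl(r_{ik}(Y)+1,\,r_{jk}(Y)\bigr)\leq\min\bigl(r_{ik}(X)+1,\,r_{jk}(X)\bigr).$$
If $r_{ik}(X)=r_{jk}(X)$, the right hand side is the rank of $X$ on $L_x\times D^k$ for every $x$. Otherwise this is true for $x$ outside the proper subspace $D^i+(D^j\cap(D^k)^\perp)$ of $D^j$, where orthogonality refers to $X$. Thus (a) and the condition $x\notin D^i$ hold outside finitely many proper subspaces.

\smallskip
$\bullet$ \emph{Condition {\rm (b)} is open in $x\in D^j$.} The Gram matrix of $(e_1,\dots,e_i,x)$ is continuous in $x$, and it has the same nondegenerate part as $X|_{L_x}$. So Lemma \ref{basic} (1) applies.

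\smallskip
$\bullet$ \emph{Condition {\rm (b)} holds for some $x\in D^j$.} As $Y_i\sub X_i$, there is a subspace $A\subset D^i$ with $X|_A\simeq Y_i^\circ$. Put $M=D^i\cap A^\perp$ and $M'=D^j\cap A^\perp$. We may suppose that $Y$ is monomial, and we write $Y_{i+1}^\circ\simeq Y_i^\circ\perp\chi$ as in \eqref{step}. Since $Y_{i+1}\sub Y_j\sub X_j$, Witt cancellation gives
$$\chi\sub X|_{M'} .$$
If $\chi=0$, any $x$ satisfies (b). If $\chi=\langle d\rangle$, we take $x\in M'$ with $X(x,x)=d$.

Suppose that $\chi=\hyp$. Then
$$r_{ij}(X)\geq r_{ij}(Y)\geq r_{i,i+1}(Y)=\dim A+1 .$$
Therefore $X$ is non zero on $M\times M'$. By Lemma \ref{basic} (2), there are $v\in M$ and an isotropic $x\in M'$ with $X(v,x)\neq0$. These two vectors span a hyperbolic plane which is contained in $L_x$ and orthogonal to $A$. Hence (b) holds.

\smallskip
A nonempty open set meets a dense set, and the Lemma follows.
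\end{proof}

\subsection{Elementary degenerations}

\begin{lemma}\label{elem}
Let $Y$ be monomial, with $w(i)>w(i+1)$ for some $i$, $1\le i<n$. Let $I=\{0,\dots,n\}\setminus\{i\}$. Then $Y^{Q_I}\neq Y^B$, and $Y\in\cl(Z^B)$ for every $Z\in Y^{Q_I}$.
\end{lemma}

\begin{proof}
For $g\in Q_I$, the $B$-orbit of $Y^g$ depends only on the subspace $gD^i$. This subspace is of the form $D^{i-1}+xD$ with $0\neq x\in e_iD+e_{i+1}D$. Every element of $Q_I$ written below fixes the $e_k$ for $k\neq i,i+1$.

\smallskip
$\bullet$ Suppose that $w(i)=i+1$. Given $x$, choose $y\in e_iD\cup e_{i+1}D$ with $Y(x,y)=1$. As $y$ is isotropic, $x$ and $y$ are independent. For $\lambda\in F^*$, let $g_\lambda$ send $e_i$ to $x\lambda$ and $e_{i+1}$ to $y\lambda^{-1}$. The matrices $Y^{g_\lambda}$ all lie in the $B$-orbit attached to $x$. They differ from $Y$ only in the entry $(i,i)$, which is $\lambda^2Y(x,x)$, so they tend to $Y$ when $\lambda\to0$.

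If $x=e_i+\frac12e_{i+1}d$ with $d=\eps\bar d\neq0$, then $Y(x,x)=d$. In this case $r_{ii}(Y^{g_\lambda})=r_{ii}(Y)+1$, so the orbit is not $Y^B$.

\smallskip
$\bullet$ Suppose that $w(i)\neq i+1$. Put $a=w(i+1)$ and $b=w(i)$, so that $a<b$ and $a\neq i$. The line $e_iD$ gives the orbit $Y^B$. The other lines are spanned by the vectors $x_t=e_it+e_{i+1}$, $t\in D$. Let $Z_t$ be the transform of $Y$ by $e_i\mapsto x_t$, $e_{i+1}\mapsto e_i$. We claim that the $B$-orbit of $Z_t$ does not depend on $t$. Only the invariants which involve the index $i$ have to be examined.

The row $(Y(x_t,e_l))_l$ is non zero in column $a$ and vanishes outside the columns $a$ and $b$. The first $i-1$ rows of $Y$ vanish in these columns. Hence, for $k\neq i$,
$$r_{ik}(Z_t)=\begin{cases}r_{i-1,k}(Y)+1&\text{if }k\geq a,\\ r_{i-1,k}(Y)&\text{if }k<a.\end{cases}$$
If $a<i$, the vector $e_a$ is in the radical of $Y_{i-1}$ and $Y(x_t,e_a)\neq0$. Then $(Z_t)_i^\circ\simeq Y_{i-1}^\circ\perp\hyp$. If $a>i$, then $b>i+1$. So $e_i$ is orthogonal to $D^{i+1}$, and the matrix $(Z_t)_i$ does not depend on $t$. By Proposition \ref{mono} (2), all the $Z_t$ lie in one $B$-orbit $\mathcal O$.

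We have $\mathcal O\neq Y^B$, because $r_{ia}(Y)=r_{i-1,a}(Y)$. Finally, for $\lambda\in F^*$, the transform of $Y$ by $e_i\mapsto e_i+e_{i+1}\lambda$, $e_{i+1}\mapsto e_{i+1}$ lies in $\mathcal O$, and it tends to $Y$ when $\lambda\to0$.
\end{proof}

\subsection{The orbits and their closures}

\begin{theorem}\label{herm}
Let $I$ be an index set of size $n$, and let $X,Y$ be $\eps$-hermitian matrices of size $n$.

{\rm (1)} $Y\in X^{Q_I}$ if and only if $r_{ij}(Y)=r_{ij}(X)$ and $Y_i^\circ\simeq X_i^\circ$ for all $i,j\in I$.

{\rm (2)} $Y\in\cl(X^{Q_I})$ if and only if $Y\leq_IX$.
\end{theorem}

\begin{proof}
(1) The conditions are clearly necessary. Suppose that they hold, and choose $X'$ in $X^{Q_I}\cup Y^{Q_I}$ with $\rho(X')$ maximal. By symmetry we may suppose that $X'\in X^{Q_I}$. Since $X'\leq_IY$, Lemma \ref{refine} gives $Y'\in Y^{Q_I}$ with $X'\leq Y'$. By maximality and Proposition \ref{mono} (3), $X'$ and $Y'$ are in the same $B$-orbit.

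\smallskip
(2) Necessity is \eqref{nec}. By Lemma \ref{refine}, it remains to prove that
$$Y\leq X\Longrightarrow Y\in\cl(X^B).$$
We use descending induction on the bounded integer $\rho(Y)$, for all $X$ simultaneously. We may suppose that $Y$ is monomial, with associated map $w$.

\smallskip
$\bullet$ Suppose that $w$ is non decreasing. Then $w$ is finite exactly on an initial segment $\{1,\dots,r\}$, and it is an increasing involution of this segment. So $Y=\diag(d_1,\dots,d_r,0,\dots,0)$ with all $d_i\neq0$. For $i\leq r$ the relation $Y_i\sub X_i$ forces $X_i\simeq Y_i$. By Proposition \ref{mono} and \eqref{step}, $X^B$ contains a block diagonal matrix $\diag(d_1,\dots,d_r,X')$. It then contains $\diag(d_1,\dots,d_r,\lambda^2X')$ for all $\lambda\in F^*$, and we let $\lambda\to0$. This case does not use the induction hypothesis.

\smallskip
$\bullet$ Suppose that $w(i)>w(i+1)$ for some $i$, and put $J=\{0,\dots,n\}\setminus\{i\}$. By Lemma \ref{elem} there is $Y'\in Y^{Q_J}\setminus Y^B$, and $Y\in\cl(Y'^B)$. Then $\rho(Y')>\rho(Y)$, by \eqref{nec} and Proposition \ref{mono} (3).

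Since $Y'\in Y^{Q_J}$, we have $Y'\leq_JX$. Lemma \ref{refine} gives $g\in Q_J$ such that $Y'\leq X^g$. By the induction hypothesis,
$$Y'\in\cl\bigl((X^g)^B\bigr)\subset\cl(X^{Q_J}).$$
The quotient $B\backslash Q_J$ is a projective line over $D$, so $Q_J=BC$ for a compact subset $C\subset Q_J$. The set $\{Z^c\mid Z\in\cl(X^B),\ c\in C\}$ is closed and contains $X^{Q_J}$. It therefore contains $Y'$, which means that $\cl(X^B)$ contains an element $Z$ of $Y^{Q_J}$. By Lemma \ref{elem} again, $Y\in\cl(Z^B)\subset\cl(X^B)$.
\end{proof}

\begin{cor}\label{param}
Let $I=\{0=i_0<\dots<i_t=n\}$. The $Q_I$-orbits are in bijection with the families made of integers $m_{ab}=m_{ba}\geq0$ $(1\le a\neq b\le t)$ and of isometry classes of nondegenerate forms $\varphi_a$ $(1\le a\le t)$, possibly of dimension $0$, such that
$$\dim\varphi_a+\sum_{b\neq a}m_{ab}\leq i_a-i_{a-1}\qquad(1\leq a\leq t).$$
\end{cor}

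\begin{proof}
Cut a monomial matrix $X$ into blocks according to $I$. Let $m_{ab}$ be the number of non zero entries of the block $(a,b)$, and let $\varphi_a$ be the nondegenerate part of the block $(a,a)$. Exactly the families of the statement are obtained. With $m_{aa}=\dim\varphi_a$, we have
$$r_{i_ai_b}(X)=\sum_{a'\leq a,\ b'\leq b}m_{a'b'},\qquad
X_{i_b}^\circ\simeq\varphi_1\perp\dots\perp\varphi_b\perp\Bigl(\sum_{a<a'\leq b}m_{aa'}\Bigr)\hyp .$$
By Witt cancellation, the family and the invariants of Theorem \ref{herm} (1) determine each other.
\end{proof}

\begin{rem}
Let $X$ be invertible, with isometry group $U(X)$. The map $g\mapsto X^g$ is continuous and open, and $U(X)gQ_I$ is the inverse image of the $Q_I$-orbit of $X^g$. Hence $g'\in\cl(U(X)gQ_I)$ if and only if $X^{g'}\leq_IX^g$. Thus Theorem \ref{herm} also gives the closure order of the $U(X)$-orbits on all the flag manifolds of $D^n$.
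\end{rem}

\section{The $Q$-orbits in $V^+$}\label{s3}

We return to a finite extension $F$ of $\mathbb Q_p$ and prove Theorem \ref{main}.

\subsection{The cases (H) and (M)}\label{ssM}

In case (H), $QX$ is the union of the orbits $(\mu X)^{Q_I}$, where $\mu$ runs through representatives of the finite group $F^*/F^{*2}$. Both assertions follow from Theorem \ref{herm}.

In case (M) the conditions are clearly necessary. By Gaussian elimination, every orbit contains a partial permutation matrix, with entries $0$ and $1$. Let $X$ and $Y$ be such matrices. The ranks $r_{ij}$, $(i,j)\in I\times J$, are equivalent to the numbers of ones in the blocks defined by $I$ and $J$. These numbers form an arbitrary array of non negative integers whose row and column sums are bounded by the block sizes. If the arrays of $X$ and $Y$ agree, the two matrices differ by permutations of rows and columns inside the blocks. This proves the first assertion.

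Suppose now that $r_{ij}(Y)\leq r_{ij}(X)$ on $I\times J$. Consider the symmetric matrix over $F$ and the index set
$$\widehat X=\begin{pmatrix}0&X\\{}^tX&0\end{pmatrix},\qquad K=I\cup(a+J).$$
For $i,i'\in I$ and $j,j'\in J$ we have
$$r_{ii'}(\widehat X)=0,\qquad r_{i,a+j}(\widehat X)=r_{ij}(X),\qquad r_{a+j,a+j'}(\widehat X)=r_{aj}(X)+r_{aj'}(X),$$
and all the forms $\widehat X_k^\circ$ are hyperbolic. The same holds for $Y$, so $\widehat Y\leq_K\widehat X$. By Theorem \ref{herm}, $\widehat Y$ is a limit of matrices $\widehat X^g$ with $g=\left(\begin{smallmatrix}g_1&u\\0&g_2\end{smallmatrix}\right)\in Q_K\subset GL_{a+b}(F)$. The upper right block of $\widehat X^g$ is ${}^tg_1Xg_2\in QX$. Hence $Y\in\cl(QX)$.\qed

\subsection{The case (O)}\label{ssO}

Let $b$ be the polar form of $q$, and put $M=U_t^\perp/U_t$. The quadratic space $M$ is Witt equivalent to $q$. So it is not hyperbolic, and its group of similitude ratios is $\Lambda$. On the vectors with $h\leq t$ the form $q$ vanishes. On those with $h=t+1$ it takes the values which it takes on $M\setminus\{0\}$. For each $h>t+1$ it takes all values in $F$, as one sees by adding vectors of $U_t$.

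\smallskip
\emph{The orbits.} The conditions are necessary. For the converse, let $Q'$ be the stabilizer of the flag in the full group of similitudes. In odd dimension $Q'=Q$.

In even dimension we claim that $Q'X=QX$. It is enough to find an anisotropic vector in $U_t^\perp\cap X^\perp$, since its reflection is an improper element of $Q'$ fixing $X$. If $X\notin U_t^\perp$, we take any anisotropic vector of $U_t^\perp$ and correct it by a vector of $U_t$. If $X\in U_t^\perp$, we work in $M$. Its dimension is at least $2$, and at least $4$ if it is isotropic. So the orthogonal of any vector of $M$ contains an anisotropic vector. This proves the claim.

Let now $h(Y)=h(X)$ and $q(Y)\in\Lambda q(X)$. Every similitude of $M$ extends to an element of $Q'$ with the same ratio, so we may suppose that $q(Y)=q(X)$. If $h(X)\leq t$, some automorphism of $U_t$ preserving the flag sends $X$ to $Y$.

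If $h(X)>t$, the linear forms $b(\cdot,X)$ and $b(\cdot,Y)$ on $U_t$ vanish on the same members of the flag. So there is an automorphism $g$ of $U_t$, preserving the flag, with $b(gu,Y)=b(u,X)$ for all $u\in U_t$. Setting $gX=Y$ gives an isometry $U_t\oplus FX\to U_t\oplus FY$. In both cases Witt's extension theorem provides an element of $Q'$ which sends $X$ to $Y$.

\smallskip
\emph{The closures.} The conditions are necessary, because the $U_i$ and the set $\Lambda q(X)\cup\{0\}$ are closed. Suppose that they hold, with $X\neq0$, and put $h=h(X)$. Then $Y\in U_h$ and
$$QX=\{Z\in U_h\setminus U_{h-1}\mid q(Z)\in\Lambda q(X)\}.$$
If $h\leq t$, this set is dense in $U_h$. Let $h>t$ and put $i=2t+1-h$, so that $U_i\subset U_{h-1}$ is the radical of $q$ on $U_h$.

$\bullet$ If $Y\in U_i$, then $Y+\lambda X\in QX$ for all $\lambda\in F^*$, and we let $\lambda\to0$.

$\bullet$ If $Y\notin U_i$ and $q(X)\neq0$, then $q:U_h\to F$ is a submersion at $Y$. So $Y$ is in the closure of the open subset $\{q\in\Lambda q(X)\}$ of $U_h$. Removing the proper subspace $U_{h-1}$ does not change this closure.

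$\bullet$ If $Y\notin U_i$ and $q(X)=0$, the space $U_h/U_i$ is isotropic and not hyperbolic, hence of dimension $\geq3$. The cone $\{q=0\}$ of $U_h$ is therefore absolutely irreducible. It is smooth at $Y$ and it is not contained in $U_{h-1}$. We conclude by $(*)$.\qed

\subsection{The case (S)}

Let $\Phi$ be the root system of $\gt$, normalized by $(\beta,\beta)=2$, and let $\Phi_0$ be that of $\mathfrak g$. We need three results over $\overline F$.
\begin{itemize}
\item[(A)] (\cite[Theorem 2.2]{Pa}) The map $S\mapsto\mathbf Be_S$ is a bijection from the orthogonal subsets of $\Psi$ onto the $\mathbf B$-orbits in $V^+\otimes\overline F$.
\item[(B)] (\cite[Theorem 1.2]{GM}) The point $e_R$ is in the Zariski closure of $\mathbf Be_S$ if and only if $\sigma_{w_0R}\leq\sigma_{w_0S}$.
\item[(C)] (\cite[Theorem 1]{AP}) If $\widetilde{\mathbf G}$ is simply laced and $\mathbf P_1,\mathbf P_2$ are cominuscule parabolic subgroups, then the closures of the orbits of a Borel subgroup in $\widetilde{\mathbf G}/\mathbf P_1\times\widetilde{\mathbf G}/\mathbf P_2$ are normal.
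\end{itemize}

\begin{lemma}\label{torus}
Let $S\subset\Psi$ be orthogonal. Then $Te_S=\{\sum_{\beta\in S}c_\beta e_\beta\mid c_\beta\in F^*\}$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\in\Phi\cap\mathbb QS$ is not in $\pm S$. As $\sum_{\beta\in S}(\gamma,\beta)^2=4$, we get $\gamma=\frac12(\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4)$ with $\beta_i\in S$. Applying reflections, we see that $\frac12\sum\beta_i$ is a root. Its value on $H_0$ is $4$, which is impossible.

So $\Phi\cap\mathbb QS=\pm S$, and $S$ is contained in a basis of $\Phi$ \cite[VI, \S1.7, Prop.~24]{Bo}. As $\widetilde{\mathbf G}$ is adjoint, this is a basis of the character lattice of $\mathbf T$. Therefore $T\to(F^*)^S$ is onto.
\end{proof}

\begin{prop}\label{splitorb}
We have $V^+=\bigcup_SBe_S$, and $Qe_S=\bigcup_{w\in W_Q}Be_{wS}$ for every orthogonal subset $S$ of $\Psi$.
\end{prop}

\begin{proof}
We begin with the second equality. The inclusion $\supset$ follows from Lemma \ref{torus}. For a simple root $\alpha$ of $\Phi_0$, let $L_\alpha$ be the group generated by the root groups of $\pm\alpha$. The group $Q$ is generated by $B$ and the parabolic subgroups $BL_\alpha$ with $s_\alpha\in W_Q$. So it is enough to prove that
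$$L_\alpha e_S\subset Be_S\cup Be_{s_\alpha S}.$$
Let $S'$ be the set of roots of $S$ not orthogonal to $\alpha$. The group $L_\alpha$ fixes $e_{S\setminus S'}$. Two distinct roots $\beta,\beta'\in S'$ cannot have the same scalar product with $\alpha$, for then $s_\beta s_{\beta'}\alpha$ would take the value $\pm4$ on $H_0$. Hence $|S'|\leq2$. The case $S'=\emptyset$ is clear.

$\bullet$ If $S'=\{\beta\}$, then $e_\beta$ and $e_{s_\alpha\beta}$ span the standard representation of $SL_2$. The root group of $\alpha$ moves any non zero vector of this plane to a multiple of one of these two vectors. We conclude by Lemma \ref{torus}.

$\bullet$ If $S'=\{\beta,\beta'\}$, with $(\beta,\alpha)=1=-(\beta',\alpha)$, put $\gamma=-s_\beta s_{\beta'}\alpha=\beta-\beta'-\alpha$. This is a root of $\Phi_0$ orthogonal to $\alpha$ and to $S\setminus S'$. The root spaces of $\beta$, $\beta-\alpha$, $\beta-\gamma=\beta'+\alpha$ and $\beta'$ span the representation $M_2(F)$ of the group $SL_2\times SL_2$ attached to $\alpha$ and $\gamma$. In it, $L_\alpha e_{S'}$ consists of invertible matrices.

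One of the two root groups of $\pm\gamma$ lies in $B$, and it fixes $e_{S\setminus S'}$. By the Bruhat decomposition of $GL_2(F)$, this group and the root group of $\alpha$ move any invertible matrix to a diagonal or an antidiagonal one. The support is then $S'$ or $s_\alpha S'$, and Lemma \ref{torus} applies again.

\smallskip
Taking $Q=G$, we see that the first equality holds as soon as every $G$-orbit contains some $e_S$. This is the usual reduction to the diagonal (compare \cite[\S3.2]{HR1}). Suppose that $X=\sum_{\beta\in S}c_\beta e_\beta+X'$, with $c_\beta\neq0$, $S$ orthogonal, and the support of $X'$ orthogonal to $S$. At the start $S=\emptyset$.

If $X'\neq0$, choose $\gamma$ in its support. Write $X'=ce_\gamma+X^{(1)}+X^{(0)}$ according to the weights $2,1,0$ of the coroot of $\gamma$ on $V^+$. For $\delta$ in the support of $X^{(1)}$, the root $\delta-\gamma\in\Phi_0$ is orthogonal to $S$ and has weight $-1$. In the sum of these root spaces there is $Z$ with $[Z,ce_\gamma]=-X^{(1)}$. Then $e^{\ad Z}X$ has the same shape as $X$, with $S\cup\{\gamma\}$ in place of $S$. We continue until $X'=0$ and apply Lemma \ref{torus}.
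\end{proof}

Together with (A), this proves the first assertion of Theorem \ref{main} (S). It also shows that $Be_S$ is the whole set of $F$-points of $\mathbf Be_S$. The second assertion follows from Proposition \ref{splitorb}, from (B), and from the next result.

\begin{prop}\label{splitcl}
The set $\cl(Be_S)$ is the set of $F$-points of the Zariski closure $\mathbf Z_S$ of $\mathbf Be_S$.
\end{prop}

\begin{proof}
We first check that $\mathbf Z_S$ is normal, working over $\overline F$. The parabolic subgroups $\mathbf P^\pm=\mathbf G\exp V^\pm$ are cominuscule, and the map
$$V^-\times V^+\to\widetilde{\mathbf G}/\mathbf P^+\times\widetilde{\mathbf G}/\mathbf P^-,\qquad(v,x)\mapsto\bigl(\exp(v)\mathbf P^+,\ \exp(v)\exp(x)\mathbf P^-\bigr)$$
is an open immersion. It sends $V^-\times\mathbf Be_S$ onto an orbit of the Borel subgroup $\mathbf B\exp V^-$. By (C), $V^-\times\mathbf Z_S$ is normal, and hence so is $\mathbf Z_S$.

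We now use induction on $\dim\mathbf Z_S$. An orbit of a connected solvable group is affine, so the boundary of $\mathbf Be_S$ has pure codimension one in $\mathbf Z_S$. It is therefore a union of varieties $\mathbf Z_R$ of codimension one. The singular locus of $\mathbf Z_S$ is $\mathbf B$-stable and has codimension $\geq2$, so each of these $e_R$ is a smooth point of $\mathbf Z_S$. By $(*)$, $e_R\in\cl(Be_S)$. By induction $\mathbf Z_R(F)=\cl(Be_R)\subset\cl(Be_S)$. Thus $\mathbf Z_S(F)\subset\cl(Be_S)$, and the reverse inclusion is clear.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The orbits of $G$ and $P$}\label{s4}

\subsection{Numbers of orbits in the case (H)}

We recall the classification of nondegenerate forms of rank $r\geq1$, which holds for every $p$ \cite[Ch.~6 and 10]{Sc}. Here $u$ is the largest dimension of an anisotropic form.
\begin{itemize}
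\item[--] For $(F,1)$ the invariants are the determinant in $F^*/F^{*2}$ and the Hasse invariant. All pairs occur if $r\geq3$, and $u=4$.
\item[--] For $(E,1)$ the invariant is the determinant in the group $F^*/N_{E/F}(E^*)$ of order $2$, and $u=2$.
\item[--] For $(\HH,1)$ there is one class in each rank, and $u=1$.
\item[--] For $(\HH,-1)$ the invariant is the reduced norm in $F^*/F^{*2}$. It takes $N-1$ values if $r=1$ and $N$ values if $r\geq2$, and $u=3$.
\end{itemize}
The two sides of the inequality in \eqref{witt} have the same parity. So the condition $Y_i\sub\mu X_i$ in Theorem \ref{main} is automatic when $r_{ii}(X)-r_{ii}(Y)\geq u-1$.

Define
$$J_n(z)=\sum_{0\leq2k\leq n}\frac{n!}{2^k\,k!\,(n-2k)!}\,z^{n-2k}.$$

\begin{cor}\label{count}
In case {\rm (H)}, the numbers of orbits are given by Table 1. The last column includes the orbit $\{0\}$.
\end{cor}

\begin{center}
{\bf Table 1}\\[4pt]
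{\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|c|c|}
\hline
$(D,\eps)$&$G$-orbits of rank $r$, $1\le r\le n$&open $P$-orbits&all $P$-orbits\\
\hline\hline
$(F,1)$&$1$ if $r=1$;\quad $2$ if $r\geq3$ is odd;&$N^{n-1}$&$\frac1N\bigl(J_n(N+1)+(N-1)J_n(1)\bigr)$\\
&$N$ if $r=2$;\quad $N+1$ if $r\geq4$ is even&&\\
\hline
$(E,1)$&$1$ if $r$ is odd;\quad $2$ if $r$ is even&$2^{n-1}$&$\frac12\bigl(J_n(3)+J_n(1)\bigr)$\\
\hline
$(\HH,1)$&$1$&$1$&$J_n(2)$\\
\hline
$(\HH,-1)$&$N-1$ if $r=1$;\quad $N$ if $r\geq2$&$(N-1)^n$&$J_n(N)$\\
\hline
\end{tabular}}
\end{center}

\begin{proof}
The $G$-orbits of rank $r$ are the similarity classes of nondegenerate forms of rank $r$. Over $\HH$ the scalars act trivially on isometry classes. Over $E$ a scalar $\mu$ multiplies the determinant by $\mu^r$.

Consider quadratic forms. If $r$ is odd, each similarity class contains exactly one isometry class of determinant $1$. Two binary forms are similar if and only if they have the same determinant. If $r\geq4$ is even, a scalar $\mu$ preserves $d=(-1)^{r/2}\det$ and multiplies the Hasse invariant by the Hilbert symbol $(\mu,d)$. This leaves two classes for $d=1$ and one for each other value of $d$.

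The number $c$ of possible labels is $N$, $2$, $1$, $N-1$ in the four rows. By Proposition \ref{mono}, the triangular group has $J_n(c+1)$ orbits, and $J_n(1)$ of them carry no label. The open ones are the $c^n$ orbits with $w$ equal to the identity. Over $\HH$ the scalars fix the labels. In the first two rows they act through a group of order $c$, freely on the orbits which carry at least one label. This gives the last two columns.
\end{proof}

For $N=4$, the numbers of $G$-orbits and of open $P$-orbits are those of \cite[\S3 and \S4.3]{HR1}.

\subsection{The boundary of the open $P$-orbits}

The zeta integrals of $(P,V^+)$ are taken over open orbits, so the distributions which they define are supported in the following sets.

\begin{cor}
In case {\rm (H)}, the closure of the open $P$-orbit of an invertible matrix $\diag(d_1,\dots,d_n)$ is the set of $Y\in V^+$ for which there exists $\mu\in F^*$ with
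$$Y_i\sub\langle\mu d_1,\dots,\mu d_i\rangle\qquad(1\leq i\leq n).$$
\end{cor}

\begin{proof}
For this matrix $r_{ij}=\min(i,j)$, so the rank conditions of Theorem \ref{main} hold for every $Y$.
\end{proof}

\subsection{Comparison with the Zariski closure}

\begin{cor}
For a graded Lie algebra the following assertions are equivalent.

{\rm (a)} A minimal parabolic subgroup of $G$ has only one open orbit in $V^+$.

{\rm (b)} For every parabolic subgroup $Q$ and every $X\in V^+$, the set $\cl(QX)$ is Zariski closed in $V^+$.

{\rm (c)} The algebra belongs to {\rm (S)}, to {\rm (M)}, to {\rm (H)} with $(D,\eps)=(\HH,1)$, or to {\rm (O)} with $e=4$.
\end{cor}

\begin{proof}
Under (b) every open orbit is dense, so (b) implies (a).

Suppose that (c) fails. In case (H), Table 1 gives several open orbits; the pairs $(F,1)$ and $(E,1)$ with $n=1$ do not occur, since they belong to (S). In case (O) with $e\leq3$, there are $|F^*/\Lambda|\geq2$ open orbits if $q$ is isotropic. If $q$ is anisotropic, it has dimension $3$ and represents $N-1$ square classes, which gives $N-1$ open orbits. So (a) implies (c).

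Suppose that (c) holds. In case (S), assertion (b) follows from Propositions \ref{splitorb} and \ref{splitcl}. In case (M) and for $(\HH,1)$, the conditions of Theorem \ref{main} reduce to rank inequalities. In case (O) with $e=4$ we have $\Lambda=F^*$, so they define a subspace or its intersection with the cone $\{q=0\}$. All these sets are Zariski closed.
\end{proof}

In the other cases the two closures may differ even if all the rational orbits in a geometric orbit are taken together.

\begin{example}\label{ex}
Let $a\in F^*\setminus F^{*2}$, and consider the symmetric matrices
$$X=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad Y=\begin{pmatrix}0&0&0\\0&1&0\\0&0&-a\end{pmatrix}.$$
The matrix $X$ carries no label, so $PX$ is the whole set of $F$-points of the geometric orbit $\mathbf PX$. Over $F(\sqrt a)$ we have $Y\leq X$, so $Y$ is in the Zariski closure of $\mathbf PX$. Over $F$ the form $Y_3^\circ=\langle1,-a\rangle$ is anisotropic, whereas $\mu X_3^\circ\simeq\hyp$ for all $\mu$. Hence $Y$ is not a limit of $F$-points of $\mathbf PX$.
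\end{example}

\begin{thebibliography}{KMRT}

\bibitem[AP]{AP} P. Achinger, N. Perrin, \emph{Spherical multiple flags}, Adv. Stud. Pure Math. 71 (2016); arXiv:1307.7236.

\bibitem[BC]{BC} E. Bagno, Y. Cherniavsky, \emph{Congruence $B$-orbits and the Bruhat poset of involutions of the symmetric group}, Discrete Math. 312 (2012).

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4, 5 et 6, Hermann, 1968.

\bibitem[GM]{GM} J. Gandini, A. Maffei, \emph{The Bruhat order on Hermitian symmetric varieties and on abelian nilradicals}, J. Eur. Math. Soc. 22 (2020); arXiv:1708.05523.

\bibitem[HR1]{HR1} P. Harinck, H. Rubenthaler, \emph{Local zeta functions for a class of $p$-adic symmetric spaces (I). Structure and orbits}, arXiv:2003.05764.

\bibitem[HR2]{HR2} P. Harinck, H. Rubenthaler, \emph{Local zeta functions for a class of $p$-adic symmetric spaces (II)}, arXiv:2407.06667; later version, including Part I: \emph{Classification, structure, and associated local zeta functions for a class of $p$-adic symmetric spaces}.

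\bibitem[HW]{HW} A. G. Helminck, S. P. Wang, \emph{On rationality properties of involutions of reductive groups}, Adv. Math. 99 (1993), 26--96.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, \emph{The Book of Involutions}, Amer. Math. Soc., 1998.

\bibitem[Ma]{Ma} T. Matsuki, \emph{Closure relations for orbits on affine symmetric spaces under the action of minimal parabolic subgroups}, Adv. Stud. Pure Math. 14 (1988).

\bibitem[Mu]{Mu} I. Muller, \emph{Classification d'orbites pour une classe d'espaces pr\'ehomog\`enes}, Nagoya Math. J. 151 (1998).

\bibitem[NT]{NT} K. Nishiyama, T. Tauchi, \emph{Orbit structures on real double flag varieties for the Siegel parabolic subgroups}, arXiv:2506.12663.

\bibitem[Pa]{Pa} D. Panyushev, \emph{On the orbits of a Borel subgroup in abelian ideals}, Transform. Groups 22 (2017).

\bibitem[RS]{RS} R. W. Richardson, T. A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990).

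\bibitem[Sc]{Sc} W. Scharlau, \emph{Quadratic and Hermitian Forms}, Grundlehren Math. Wiss. 270, Springer, 1985.

\bibitem[Sz]{Sz} F. Szechtman, \emph{Equivalence and congruence of matrices under the action of standard parabolic subgroups}, arXiv:1308.4624.

\bibitem[Ti]{Ti} J. Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9 (1966), 33--62.

\bibitem[Wy]{Wy} B. J. Wyser, \emph{The Bruhat order on clans}, J. Algebraic Combin. 44 (2016); arXiv:1510.01900.

\end{thebibliography}

\end{document}
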